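\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Mf}{\mathscr M_f(\R)}
\newcommand{\pp}{\mathsf p}
\newcommand{\g}{\mathsf g}
\renewcommand{\hat}{\widehat}

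\title[The KPZ limit of the averaging process]{The KPZ limit of the averaging process\\ from an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drillick, Parekh and Sau showed that the averaging process on $\Z$, observed at time $N$ and at distance $N^{7/8}$ from its initial unit mass, converges to the multiplicative stochastic heat equation. Their argument computes the limits of all moments of the field.

We give a short proof of the same theorem by a martingale problem. An exact energy identity converts the squared gradients in the quadratic variation into the squared density, and yields both the exponent $7/8$ and the noise coefficient $1/\sqrt2$. The a priori bounds come from stopping the total tilted mass, which is a nonnegative martingale.

The proof needs no multi-point motions, local-time limit theorems, heat kernel estimates or moment asymptotics. We also recover the behavior of the variance on both sides of the critical scale.
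\end{abstract}

\maketitle

\section{Introduction, model and main result}\label{sec:intro}

Consider a random walk on $\Z$ whose jumps are governed by a space-time random environment (RWRE). Far enough in the tail, its quenched transition probability differs from the annealed one by a random factor of order one. At the scale where this first happens, the quenched density, suitably tilted, is expected to solve the multiplicative stochastic heat equation (SHE), whose logarithm is the Cole--Hopf solution of the KPZ equation.

For walks with a random local drift, this scale is typically $N^{3/4}$ at time $N$. This was predicted in \cite{LDT,BLD} and proved for several classes of models in \cite{DDP1,DDP2,Par1,BC}. If the first random moment of a step is the $p$-th one, the candidate scale is $N^{1-1/(4p)}$ \cite{Hass,Par1}. Drillick, Parekh and Sau \cite{DPS} discovered that the averaging process escapes this classification: it has $p=1$, yet its critical scale is $N^{7/8}$. The purpose of this paper is to give an elementary proof of their result.

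\subsection{Averaging process}

Each bond $\{x,x+1\}$ of $\Z$ carries its own rate-one Poisson clock, and the clocks are independent. At every ring, both $\eta(x)$ and $\eta(x+1)$ are reset to $\frac12(\eta(x)+\eta(x+1))$. We start from $\eta_0=\ind_{\{0\}}$. Then $\eta_t$ is the quenched law of a walk that crosses a ringing bond with probability $1/2$, and $\E[\eta_t(x)]=\pp_t(x)$ is the kernel of the rate-one simple random walk.

For $\lambda<1$ and $N\in\N$, set
\begin{equation}\label{eq:parameters}
\eps\eqdef N^{-1/2},\qquad \beta\eqdef\operatorname{arcsinh}(N^{\lambda-1})\in(0,1),\qquad c\eqdef\cosh\beta .
\end{equation}
The tilt and the moving frame are given, for $t\ge0$ and $y\in\R$, by
\[
\vartheta(t,y)\eqdef e^{\beta y-tN(c-1)},\qquad z_t(y)\eqdef\eps\,(y-tN\sinh\beta)=N^{-1/2}(y-tN^\lambda).
\]
The tilted field of \cite{DPS} is
\begin{equation}\label{eq:field}
\cY_{\lambda,N}(t,\cdot)\eqdef\sum_{x\in\Z}\vartheta(t,x)\,\eta_{tN}(x)\,\delta_{z_t(x)} .
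\end{equation}
It takes values in $\Mf$, the space of finite Borel measures on $\R$ with the weak topology.

\subsection{Main results}

Write $\g(t,z)\eqdef(2\pi t)^{-1/2}e^{-z^2/2t}$, and let $\cD([0,\infty);\Mf)$ be the space of c\`adl\`ag paths with the $J_1$ topology.

\subsubsection{Critical regime}
The following is \cite[Theorem 1.1]{DPS}.

\begin{theorem}\label{thm:main}
Let $\lambda=7/8$. As $N\to\infty$, the fields $\cY_{\lambda,N}$ converge in law in $\cD([0,\infty);\Mf)$ to the continuous It\^o--Walsh solution $\cY$ of
\begin{equation}\label{eq:SHE}
\partial_t\cY=\tfrac12\partial_z^2\cY+\tfrac1{\sqrt2}\,\cY\,\xi,\qquad \cY(0,\cdot)=\delta_0,
\end{equation}
where $\xi$ is a standard space-time white noise on $\R_+\times\R$.
\end{theorem}

Here $\cY(t,\cdot)$ is identified with the measure $\cY(t,z)\,\dd z$. We use only the following facts about \eqref{eq:SHE}; see \cite{Wal,CD}. For any white noise $\xi$ on a filtered probability space, Picard iteration produces the solution of the mild equation
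\begin{equation}\label{eq:mild}
\cY(t,z)=\g(t,z)+\frac1{\sqrt2}\int_0^t\!\!\int_\R\g(t-s,z-y)\,\cY(s,y)\,\xi(\dd s,\dd y).
\end{equation}
Its law does not depend on the probability space, and
\begin{equation}\label{eq:SHE-L2}
\E[\cY(t,z)^2]\le C_T\,\g(t,z)^2,\qquad 0<t\le T,\ z\in\R .
\end{equation}

\subsubsection{Non-critical regimes}
The same computations give \cite[Theorem 1.3]{DPS}, which plays no role in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:noncritical}
Let $\lambda<1$ and $t>0$, and let $\phi\in\cC_b(\R)$ be nonnegative and not identically zero. As $N\to\infty$, the variance of $\cY_{\lambda,N}(t,\phi)$ tends to $0$ if $\lambda<7/8$, and to $\infty$ if $\lambda>7/8$.
\end{theorem}

\subsection{Further remarks}

\subsubsection{The original proof}
To our knowledge, the only earlier proof of Theorem \ref{thm:main} is the one in \cite{DPS}. It writes the $k$-th moment of the field as an exponential functional of a tilted $k$-point motion. The limit of this functional is found through a Dobrushin-type invariance principle, after triple collisions have been removed by heat kernel bounds that refine those of \cite{DP}. The law of the limit is then obtained from the moment characterization of the SHE propagator in \cite{Par2}, which builds on \cite{Tsai}. None of these ingredients is used here.

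\subsubsection{Proof strategy}
Let $\nabla f(x)\eqdef f(x+1)-f(x)$ and $\Delta f(x)\eqdef f(x+1)+f(x-1)-2f(x)$. The martingale part of the field has a quadratic variation built from $(\nabla\eta)^2$, while that of the SHE is built from $\cY^2$. We pass from the first to the second by two observations.

\smallskip\noindent
\emph{Squared gradients are the dissipation of $\eta^2$.}
The generator $\mathcal L$ of the averaging process satisfies
\begin{equation}\label{eq:local}
\mathcal L[\eta(x)^2]=\tfrac12\Delta(\eta^2)(x)-\tfrac14\big\{(\nabla\eta(x))^2+(\nabla\eta(x-1))^2\big\}.
\end{equation}
Sum this against $\vartheta^2$, for which $(N^{-1}\partial_t+\frac12\Delta)\vartheta^2\approx\beta^2\vartheta^2$. After integration in time, $\sum\vartheta^2(\nabla\eta)^2$ can be replaced by $2\beta^2\sum\vartheta^2\eta^2$. The quadratic variation of the total tilted mass therefore grows at rate
\[
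\frac{N\beta^2}4\sum_x\vartheta^2(\nabla\eta)^2\approx\frac{\beta^4}{2\eps}\cdot\eps\sum_x(\eps^{-1}\vartheta\eta)^2 .
\]
The last factor is the squared $L^2$ norm of the rescaled density, and $\beta^4/\eps\sim N^{4\lambda-7/2}$. This explains both $7/8$ and $1/\sqrt2$.

\smallskip\noindent
\emph{Positivity provides the a priori bounds.}
The total tilted mass is a nonnegative martingale. If we stop it at a level $K$, its quadratic variation has mean at most $4K^2$. The quadratic variation of each Fourier mode of the field is an explicit multiple of that of the mass. So this one bound controls the high frequencies, which is what we need for tightness and for passing to the limit in the square of the density.

\subsubsection{Relation to earlier work}
The martingale-problem approach to the SHE is due to Bertini and Giacomin \cite{BG}. It was brought to RWRE in \cite{DDP1,DDP2,Par1}, where the quadratic variation is identified through estimates on multi-point motions. The unweighted and averaged form of \eqref{eq:local} is the $\ell^2$ identity of Aldous and Lanoue \cite[Eq.\ (2.7)]{AL}. In the bulk regime, Sau \cite{Sau} proved a law of large numbers for the squared gradients by means of a Poincar\'e inequality on Poisson space.

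Lemma \ref{lem:linear} is a version, for exponential test functions, of the martingale decomposition in \cite[Section 6.1]{DPS}. That paper uses the decomposition for tightness, for the subcritical variance, and for a heuristic derivation of the exponent. It also uses Fourier analysis in a renewal estimate for the squared gradients. Our compact containment argument is taken from \cite[Section 6.4]{DPS}. Bounding a quadratic variation by stopping is classical (see \cite{Bur}), and the reconstruction of the noise follows Konno and Shiga \cite{KS}. Our contribution is to identify the quadratic variation by the tilted energy identity, and to carry out the whole limit with only the stopped mass as a priori information.

\subsection*{Organization of the paper}
Section \ref{sec:martingales} contains the two martingale identities, and Section \ref{sec:QV} the asymptotics of the quadratic variation. Tightness is proved in Section \ref{sec:tightness}, and the limit is identified in Section \ref{sec:limit}. Section \ref{sec:final} concludes the proof of Theorem \ref{thm:main} and gives that of Theorem \ref{thm:noncritical}.

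\section{Martingale decompositions: linear and quadratic fields}\label{sec:martingales}

In this section $\lambda<1$ is arbitrary. We write $Y^N_t\eqdef\cY_{\lambda,N}(t,\cdot)$, and usually omit $N$ from other symbols. We shall often use $\beta^2/2\le c-1\le\beta^2$. For $\zeta\in\C$, let $e_\zeta(z)\eqdef e^{\zeta z}$. For a finite measure $\mu$, let $\mu(\phi)\eqdef\int\phi\,\dd\mu$ and $\hat\mu(k)\eqdef\mu(e_{ik})$, $k\in\R$. Brackets $\langle\cdot,\cdot\rangle$ are predictable and complex bilinear.

Besides $Y^N$, we need a measure for the squared density and one for the squared gradient:
\begin{align*}
Q_t&\eqdef\eps^{-1}\sum_{x\in\Z}\vartheta(t,x)^2\,\eta_{tN}(x)^2\,\delta_{z_t(x)},\\
\Gamma_t&\eqdef N\sinh^2(\beta/2)\sum_{x\in\Z}\vartheta(t,x+\tfrac12)^2\,(\nabla\eta_{tN}(x))^2\,\delta_{z_t(x+1/2)} .
\end{align*}
We also set
\[
m_t\eqdef Y^N_t(1),\qquad A_t\eqdef\int_0^t\Gamma_s(1)\,\dd s .
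\]

Both identities below are instances of Dynkin's formula. Let $F(t,\eta)$ be of the form $\sum_xw(t,x)\eta(x)$ or $\sum_xw(t,x)\eta(x)^2$, where $w$ and $\partial_tw$ grow at most exponentially in $x$, locally uniformly in $t$. Let $D_xF$ be the change in $F$ caused by a ring of $\{x,x+1\}$. Then
\begin{equation}\label{eq:dynkin}
F(t,\eta_{tN})-F(0,\eta_0)-\int_0^t\Big(\partial_sF+N\sum_xD_xF\Big)(s,\eta_{sN})\,\dd s
\end{equation}
is a square-integrable martingale. The bracket of the martingales associated with $F$ and $G$ is $N\int_0^t\sum_xD_xF\,D_xG\,\dd s$. Integrability holds because $0\le\eta_t\le1$ and each endpoint of the support of $\eta_t$ moves outward as a rate-one Poisson process.

\subsection{The linear field}
For $\zeta\in\C$, define
\[
\psi(\zeta)\eqdef N\{\cosh(\beta+\eps\zeta)-c-\eps\zeta\sinh\beta\},\qquad
r(\zeta)\eqdef\frac{\sinh((\beta+\eps\zeta)/2)}{\sinh(\beta/2)} .
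\]
As $N\to\infty$, we have $\psi(\zeta)\to\zeta^2/2$, and $r(\zeta)\to1$ if $\lambda>1/2$. For real $k$,
\begin{equation}\label{eq:symbols}
\operatorname{Re}\psi(ik)=-Nc\,(1-\cos\eps k),\qquad |r(ik)|^2=1+\frac{1-\cos\eps k}{c-1}.
\end{equation}

\begin{lemma}[Linear field]\label{lem:linear}
For every $\zeta\in\C$, the process
\[
M_t(\zeta)\eqdef Y^N_t(e_\zeta)-1-\psi(\zeta)\int_0^tY^N_s(e_\zeta)\,\dd s
\]
is a martingale, whose jumps are at most $|r(\zeta)|\beta m_{t-}$ in modulus if $\zeta\in i\R$. Moreover,
\begin{equation}\label{eq:bracket}
\langle M(\zeta),M(\zeta')\rangle_t=r(\zeta)\,r(\zeta')\int_0^t\Gamma_s(e_{\zeta+\zeta'})\,\dd s .
\end{equation}
In particular, $m=1+M(0)$ is a nonnegative martingale with $\langle m,m\rangle=A$.
\end{lemma}

\begin{proof}
For $F=\sum_xw(x)\eta(x)$, we have
\begin{equation}\label{eq:jump-linear}
D_xF=-\tfrac12\nabla w(x)\,\nabla\eta(x),\qquad \sum_xD_xF=\tfrac12\sum_x\eta(x)\,\Delta w(x).
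\end{equation}
Take $w(t,y)=\vartheta(t,y)e^{\zeta z_t(y)}$, which is proportional to $e^{\alpha y}$ with $\alpha=\beta+\eps\zeta$. Then
\[
(\partial_t+\tfrac N2\Delta)w=\psi(\zeta)\,w,\qquad D_xF=-\sinh(\alpha/2)\,w(t,x+\tfrac12)\,\nabla\eta(x),
\]
and \eqref{eq:dynkin} gives the martingale property and \eqref{eq:bracket}. For $\zeta\in i\R$, we have $|D_xF|=|r(\zeta)||D_xm|$. Since $\sinh(\beta/2)e^{\beta/2}\le\beta$,
\begin{equation}\label{eq:jump-mass}
|D_xm|\le\sinh(\beta/2)\,\vartheta(t,x+\tfrac12)\,(\eta(x)+\eta(x+1))\le\beta m .
\end{equation}
This bounds the jumps.
\end{proof}

\subsection{The energy identity}
For $k\in\R$, define
\[
a(k)\eqdef\frac{c-1}\eps\,\{\cosh(2\beta+i\eps k)-2c+1-i\eps k\sinh\beta\},\qquad b(k)\eqdef\cosh(\beta+i\eps k/2).
\]
The term in braces equals $2c(c-1)+O_k(\eps\beta+\eps^2)$, with no error when $k=0$. If $\lambda=7/8$, then $\beta^4/\eps\to1$, and therefore
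\begin{equation}\label{eq:ab}
a(k)\to\tfrac12,\qquad b(k)\to1 .
\end{equation}

\begin{lemma}[Energy identity]\label{lem:energy}
Fix $k\in\R$, and let $H_t\eqdef(c-1)\,\eps\,\hat Q_t(k)$. Then
\begin{equation}\label{eq:energy}
a(k)\int_0^t\hat Q_s(k)\,\dd s-b(k)\int_0^t\hat\Gamma_s(k)\,\dd s=H_t-H_0-\cN_t,
\end{equation}
where $\cN$ is a martingale started at $0$, and
\begin{equation}\label{eq:energy-bounds}
|H_t|\le\beta^2m_t^2,\qquad \langle\cN,\overline{\cN}\rangle_t\le36\,\beta^2\int_0^tm_s^2\,\dd A_s .
\end{equation}
\end{lemma}

\begin{proof}
A ring of $\{x,x+1\}$ replaces both $\eta(x)^2$ and $\eta(x+1)^2$ by
\[
\tfrac12\big(\eta(x)^2+\eta(x+1)^2\big)-\tfrac14(\nabla\eta(x))^2 .
\]
Hence, for $F=\sum_xw(x)\eta(x)^2$,
\[
\sum_xD_xF=\tfrac12\sum_x\eta(x)^2\,\Delta w(x)-\tfrac14\sum_x(w(x)+w(x+1))\,(\nabla\eta(x))^2 .
\]
Take $w(t,y)=(c-1)\,\vartheta(t,y)^2e^{ikz_t(y)}$, so that $F=H$. This weight satisfies
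\[
(\partial_t+\tfrac N2\Delta)w=\frac{a(k)}{(c-1)\eps}\,w,\qquad w(t,x)+w(t,x+1)=2\,b(k)\,w(t,x+\tfrac12).
\]
As $c-1=2\sinh^2(\beta/2)$, formula \eqref{eq:dynkin} becomes \eqref{eq:energy}.

The bound on $H$ follows from $\sum_x(\vartheta\eta)^2\le(\sum_x\vartheta\eta)^2$. For the bracket, note that the new common value of $\eta^2$ lies between the two old ones. Using \eqref{eq:jump-mass}, we get
\[
|D_xH|\le2e^\beta\sinh^2(\beta/2)\,\vartheta(t,x+\tfrac12)^2\,|\nabla\eta(x)|\,(\eta(x)+\eta(x+1))\le6\,\beta m\,|D_xm| .
\]
Squaring, summing over $x$ and integrating in time gives the second bound.
\end{proof}

\section{Quadratic variation asymptotics}\label{sec:QV}

The main result of this section is Proposition \ref{pr:QV}, which approximates the brackets in \eqref{eq:bracket} by continuous functionals of $Y^N$. From now on, $C$ denotes an absolute constant that may change from line to line.

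\subsection{A priori bounds}
Fix $T>0$ and $K\ge1$, and set
\[
\tau_N\eqdef T\wedge\inf\{t\ge0:\ m_t>K\}.
\]
By Lemma \ref{lem:linear}, $m$ is a nonnegative martingale with $m_0=1$ and $m_t\le2m_{t-}$. Doob's inequality and optional stopping give
\begin{equation}\label{eq:stopping}
\P(\tau_N<T)\le\frac1K,\qquad \sup_{t\le\tau_N}m_t\le2K,\qquad \E[A_{\tau_N}]=\E[m_{\tau_N}^2]-1\le4K^2 .
\end{equation}
The last of these bounds controls the high frequencies $I_L\eqdef\{p\in\R:\ L<|p|\le\pi/\eps\}$.

\begin{lemma}[High frequencies]\label{lem:high}
For all $\lambda<1$, all $L\ge1$ and every bounded stopping time $\sigma$,
\[
\E\int_0^\sigma\!\!\int_{I_L}|\hat Y^N_t(p)|^2\,\dd p\,\dd t\le C\,(1+\E[A_\sigma])\Big(\frac1L+\frac\eps{\beta^2}\Big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear} and It\^o's product rule,
\[
|\hat Y^N_t(p)|^2-1-2\operatorname{Re}\psi(ip)\int_0^t|\hat Y^N_s(p)|^2\,\dd s-|r(ip)|^2A_t
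\]
is a martingale. Take its expectation at time $\sigma$ and discard $\E|\hat Y^N_\sigma(p)|^2\ge0$. By \eqref{eq:symbols} and the inequality $1-\cos u\ge2u^2/\pi^2$ for $|u|\le\pi$,
\[
\E\int_0^\sigma|\hat Y^N_t(p)|^2\,\dd t\le\frac{1+|r(ip)|^2\,\E[A_\sigma]}{2N(1-\cos\eps p)}\le(1+\E[A_\sigma])\Big(\frac{\pi^2}{4p^2}+\frac{\eps^2}{\beta^2}\Big),\qquad p\in I_L .
\]
It remains to integrate over $I_L$.
\end{proof}

\subsection{Replacement of the squared gradients}
For a path $\mu=(\mu_t)_{t\ge0}$ in $\Mf$, define
\[
B^L_t(k;\mu)\eqdef\frac1{4\pi}\int_0^t\!\!\int_{-L}^L\hat\mu_s(p)\,\hat\mu_s(k-p)\,\dd p\,\dd s .
\]

\begin{proposition}\label{pr:QV}
Let $\lambda=7/8$. For all $k\in\R$ and $L\ge|k|+1$,
\[
\limsup_{N\to\infty}\ \E\bigg[\sup_{t\le\tau_N}\Big|\int_0^t\hat\Gamma_s(k)\,\dd s-B^L_t(k;Y^N)\Big|\bigg]\le\frac{CK^2}{L-|k|}.
\]
\end{proposition}

\begin{proof}
For large $N$, we may divide \eqref{eq:energy} by $2a(k)$. Since $|\hat\Gamma_s(k)|\le\Gamma_s(1)$,
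\[
\Big|\int_0^t\hat\Gamma_s(k)\,\dd s-\frac12\int_0^t\hat Q_s(k)\,\dd s\Big|\le\Big|\frac{b(k)}{2a(k)}-1\Big|\,A_t+\frac{|H_t|+|H_0|+|\cN_t|}{2|a(k)|}.
\]
By \eqref{eq:energy-bounds}, \eqref{eq:stopping} and Doob's inequality, $\sup_{t\le\tau_N}|H_t|\le4\beta^2K^2$ and $\E\sup_{t\le\tau_N}|\cN_t|^2\le C\beta^2K^4$. In view of \eqref{eq:ab} and $\E[A_{\tau_N}]\le4K^2$, the supremum of the right-hand side over $t\le\tau_N$ tends to $0$ in $L^1$.

Next, $Y^N_s$ is supported on a translate of $\eps\Z$. Thus $|\hat Y^N_s|$ has period $2\pi/\eps$, and Parseval's identity reads
\begin{equation}\label{eq:parseval}
\hat Q_s(k)=\frac1{2\pi}\int_{-\pi/\eps}^{\pi/\eps}\hat Y^N_s(p)\,\hat Y^N_s(k-p)\,\dd p .
\end{equation}
Suppose that $N$ is so large that $L\le\pi/\eps$. If $p\in I_L$, then both $p$ and $k-p$ are at distance more than $L-|k|$ from $2\pi\eps^{-1}\Z$. By the Cauchy--Schwarz inequality and periodicity,
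\[
\Big|\frac12\int_0^t\hat Q_s(k)\,\dd s-B^L_t(k;Y^N)\Big|\le\frac1{4\pi}\int_0^t\!\!\int_{I_{L-|k|}}|\hat Y^N_s(p)|^2\,\dd p\,\dd s .
\]
We conclude by Lemma \ref{lem:high} with $\sigma=\tau_N$, because $\eps/\beta^2\sim N^{-1/4}\to0$.
\end{proof}

\section{Tightness}\label{sec:tightness}

A sequence of c\`adl\`ag processes is called $\cC$-tight if it is tight in the Skorokhod space and all its limit points are continuous. We use two standard criteria.

\begin{itemize}
\item[(T1)] Consider a sequence of square-integrable $\R^d$-valued martingales started at $0$. It is $\cC$-tight if the traces of the brackets are $\cC$-tight and, on each bounded time interval, the largest jump tends to $0$ in probability \cite[Theorem VI.4.13 and Proposition VI.3.26]{JS}.
\item[(T2)] Let $\mathscr F\subset\cC_b(\R)$ contain $1$ and separate finite measures. A sequence $X^N$ of c\`adl\`ag $\Mf$-valued processes is $\cC$-tight if $X^N(\phi)$ is $\cC$-tight for each $\phi\in\mathscr F$ and, for all $T,\delta>0$,
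\[
\lim_{R\to\infty}\sup_N\P\Big(\sup_{t\le T}X^N_t([-R,R]^c)>\delta\Big)=0 .
\]
This is Jakubowski's criterion in the form of \cite[Theorem II.4.1]{Per}.
\end{itemize}

\begin{proposition}\label{pr:tight}
For $\lambda=7/8$, the sequence $(Y^N)_{N\in\N}$ is $\cC$-tight.
\end{proposition}

\begin{proof}
On $[0,\tau_N]$, the function $t\mapsto B^L_t(0;Y^N)$ is Lipschitz with constant $K^2L$. Proposition \ref{pr:QV} with $k=0$ and \eqref{eq:stopping} therefore give, for all $h,\delta>0$,
\[
\limsup_{N\to\infty}\P\Big(\sup_{s,t\le T,\ |t-s|\le h}|A_t-A_s|>K^2Lh+2\delta\Big)\le\frac1K+\frac{CK^2}{\delta L}.
\]
Choosing $K$ large, then $L$ large, then $h$ small, we see that the processes $A$ are $\cC$-tight.

Fix $k\in\R$, and view $M(ik)$ as an $\R^2$-valued martingale. The trace of its bracket is $|r(ik)|^2A$, and its jumps up to time $\tau_N$ are at most $|r(ik)|\beta K\to0$. As $K$ is arbitrary, $M(ik)$ is $\cC$-tight by (T1). The drift $\psi(ik)\int_0^t\hat Y^N_s(k)\,\dd s$ is $\cC$-tight too, being Lipschitz on $[0,\tau_N]$ with constant $2K|\psi(ik)|$. Hence $Y^N(\phi)$ is $\cC$-tight for $\phi(z)=\cos kz$ and $\phi(z)=\sin kz$.

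Finally, by Lemma \ref{lem:linear}, the processes $e^{-t\psi(\pm1)}Y^N_t(e_{\pm1})$ are nonnegative martingales of mean one, and $|\psi(\pm1)|\le C$. Since $Y^N_t([-R,R]^c)\le e^{-R}\,Y^N_t(e_1+e_{-1})$, Doob's inequality gives
\[
\P\Big(\sup_{t\le T}Y^N_t([-R,R]^c)>\delta\Big)\le4\delta^{-1}e^{CT-R}.
\]
The claim follows from (T2).
\end{proof}

\section{Identification of the limit}\label{sec:limit}

\begin{proposition}\label{pr:limit}
For $\lambda=7/8$, every limit point $Y$ of $(Y^N)_{N\in\N}$ has the same finite-dimensional distributions as $\cY$.
\end{proposition}

\begin{proof}
All the processes defined above are functionals of the path $Y^N$. By Skorokhod's representation theorem and Proposition \ref{pr:tight}, we may thus assume that $Y^N\to Y$ locally uniformly in time, almost surely, along a subsequence. We work with the usual augmentation of the filtration of $Y$.

Fix $T>0$, and set $\tau\eqdef T\wedge\inf\{t:\ Y_t(1)>K\}$. As a function of $K$, this time is monotone. So for all $K>1$ outside a countable set it is almost surely continuous at $K$, and then $\tau_N\to\tau$ almost surely. Fix such a $K$, and note that $\P(\tau<T)\le1/K$. We divide the proof into three steps.

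\smallskip\noindent
\emph{Step 1. The martingale problem.}
By Fatou's lemma, Lemma \ref{lem:high} with $L=1$, and \eqref{eq:stopping},
\[
\E\int_0^\tau\!\!\int_\R|\hat Y_t(p)|^2\,\dd p\,\dd t<\infty .
\]
By Plancherel's theorem, $Y_t$ has a square-integrable density for almost every $t\le\tau$. Define $Z(t,z)\eqdef\liminf_{n}n\,Y_t((z,z+\frac1n))$ if $t\le\tau$ and this quantity is finite, and $Z(t,z)\eqdef0$ otherwise. Then $Z$ is a predictable version of the density up to time $\tau$, and
\begin{equation}\label{eq:Z-L2}
\E\int_0^\infty\!\!\int_\R Z(t,z)^2\,\dd z\,\dd t<\infty .
\end{equation}

As $N\to\infty$, the variable $B^L_{t\wedge\tau_N}(k;Y^N)$ converges boundedly to $B^L_{t\wedge\tau}(k;Y)$. As $L\to\infty$, the latter converges in $L^1$ to $\frac12\int_0^t\int e^{ikz}Z^2\,\dd z\,\dd s$, by Plancherel's theorem and \eqref{eq:Z-L2}. Proposition \ref{pr:QV} then yields
\begin{equation}\label{eq:QV-limit}
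\int_0^{t\wedge\tau_N}\hat\Gamma_s(k)\,\dd s\xrightarrow[N\to\infty]{L^1}\frac12\int_0^t\!\!\int_\R e^{ikz}Z(s,z)^2\,\dd z\,\dd s .
\end{equation}
For a trigonometric polynomial $\phi$, that is, a finite linear combination of the $e_{ik}$, set
\[
\cM_t(\phi)\eqdef Y_{t\wedge\tau}(\phi)-\phi(0)-\frac12\int_0^{t\wedge\tau}Y_s(\phi'')\,\dd s .
\]
Then $M_{t\wedge\tau_N}(ik)$ converges boundedly to $\cM_t(e_{ik})$. By \eqref{eq:bracket} and \eqref{eq:QV-limit}, the martingales $M(ik)$ and $M(ik)M(i\ell)-\langle M(ik),M(i\ell)\rangle$, stopped at $\tau_N$, converge in $L^1$ at each fixed time. Testing their increments against bounded continuous functions of the past shows that the limits are martingales. By linearity, each $\cM(\phi)$ is a continuous martingale, and
\begin{equation}\label{eq:MP}
\langle\cM(\phi_1),\cM(\phi_2)\rangle_t=\frac12\int_0^t\!\!\int_\R\phi_1(z)\,\phi_2(z)\,Z(s,z)^2\,\dd z\,\dd s .
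\end{equation}

\smallskip\noindent
\emph{Step 2. The noise.}
The measure $\nu(\dd z)\eqdef\big(\int_0^\infty\E[Z(s,z)^2]\,\dd s\big)\dd z$ is finite by \eqref{eq:Z-L2}. Trigonometric polynomials are dense in $L^2(\nu)$, because the Fourier transform of finite complex measures is injective. By \eqref{eq:MP} and Doob's inequality, $\phi\mapsto\cM(\phi)$ extends to $L^2(\nu)$, with continuous paths and the same formula for the bracket. Thus $\cM$ is a continuous orthogonal martingale measure \cite{Wal}, with covariance measure $\frac12Z^2\,\dd z\,\dd s$.

Enlarge the probability space by an independent white noise $\xi'$, and define
\[
\xi(\dd s,\dd z)\eqdef\sqrt2\,\ind_{\{Z>0\}}Z^{-1}\,\cM(\dd s,\dd z)+\ind_{\{Z=0\}}\,\xi'(\dd s,\dd z).
\]
This continuous orthogonal martingale measure has covariance measure $\dd z\,\dd s$. By L\'evy's characterization, it is a white noise for the enlarged filtration. Moreover, $\cM=\frac1{\sqrt2}Z\xi$. Taking $\phi=e_{ik}$ and solving the resulting linear equation, we obtain, on $\{t\le\tau\}$,
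\begin{equation}\label{eq:duhamel}
\hat Y_t(k)=e^{-k^2t/2}+\frac1{\sqrt2}\int_0^t\!\!\int_\R e^{-k^2(t-s)/2+ikz}\,Z(s,z)\,\xi(\dd s,\dd z).
\end{equation}

\smallskip\noindent
\emph{Step 3. Uniqueness.}
Let $\cY$ solve \eqref{eq:mild} with this noise $\xi$. The bound \eqref{eq:SHE-L2} allows us to apply the stochastic Fubini theorem to \eqref{eq:mild}. It shows that the spatial Fourier transform $\hat\cY_t(k)$ satisfies \eqref{eq:duhamel}, with $\cY$ in place of $Z$. The function
\[
f(t)\eqdef\E\big[\ind_{\{t\le\tau\}}\,\|Z(t,\cdot)-\cY(t,\cdot)\|_{L^2(\R)}^2\big]
\]
is integrable on $\R_+$, by \eqref{eq:SHE-L2} and \eqref{eq:Z-L2}. Subtract the two equations and stop the stochastic integral at $\tau$. The It\^o isometry gives, for all $t>0$ and $k\in\R$,
\begin{equation}\label{eq:difference}
\E\big[\ind_{\{t\le\tau\}}\,|\hat Y_t(k)-\hat\cY_t(k)|^2\big]\le\frac12\int_0^te^{-k^2(t-s)}f(s)\,\dd s .
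\end{equation}
Integrating against $(2\pi)^{-1}e^{-t}\,\dd k\,\dd t$, we get
\[
\int_0^\infty e^{-t}f(t)\,\dd t\le\frac1{4\pi}\int_\R\frac{\dd k}{1+k^2}\int_0^\infty e^{-s}f(s)\,\dd s=\frac14\int_0^\infty e^{-s}f(s)\,\dd s .
\]
Hence $f=0$ almost everywhere. Returning to \eqref{eq:difference}, we find that for each $t\in(0,T]$ we have $Y_t=\cY(t,z)\,\dd z$ almost surely on $\{\tau=T\}$. Also, $Y_0=\delta_0$. So the finite-dimensional distributions of $Y$ and $\cY$ on $[0,T]$ are within $1/K$ in total variation. Since $K$ and $T$ can be taken arbitrarily large, they coincide.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:noncritical}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sequence $(\cY_{7/8,N})_{N\in\N}$ is tight in $\cD([0,\infty);\Mf)$ by Proposition \ref{pr:tight}. By Proposition \ref{pr:limit}, its only limit point is the law of $\cY$.
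\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncritical}]
Recall that $\beta^4/\eps\sim N^{4\lambda-7/2}$.

\smallskip\noindent
\emph{Subcritical regime.}
Let $\lambda<7/8$, so that $\delta_N\eqdef\beta^2+\beta^4/\eps\to0$. Set $V\eqdef\E[A_t]=\Var(m_t)<\infty$. Take expectations in \eqref{eq:energy} with $k=0$. Since $H_t\ge0$, $H_0\le\beta^2$, $b(0)\ge1$ and $a(0)\le4\beta^4/\eps$,
\[
V\le\beta^2+\frac{4\beta^4}\eps\,\E\int_0^tQ_s(1)\,\dd s .
\]
We estimate the last expectation through \eqref{eq:parseval}. For $|p|\le1$ we use $\E|\hat Y^N_s(p)|^2\le\E[m_s^2]\le1+V$, and for $|p|>1$ we use Lemma \ref{lem:high} with $\sigma=t$. This bounds it by $C(1+t)(1+V)(1+\eps/\beta^2)$. Thus $V\le C(1+t)\,\delta_N(1+V)$, and so $V=O(\delta_N)$.

By Lemma \ref{lem:linear}, $\hat Y^N_t(k)=e^{t\psi(ik)}+\int_0^te^{(t-s)\psi(ik)}\,\dd M_s(ik)$. By \eqref{eq:symbols},
\[
\E\big|\hat Y^N_t(k)-e^{t\psi(ik)}\big|^2\le|r(ik)|^2\,V\le(1+\eps^2k^2/\beta^2)\,V\xrightarrow[N\to\infty]{}0 .
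\]
As $e^{t\psi(ik)}\to e^{-k^2t/2}$, the mean measures $\E[Y^N_t]$ converge weakly, and so the random measures $Y^N_t$ are tight. Every limit point has Fourier transform $e^{-k^2t/2}$. Hence $Y^N_t(\phi)\to\int\g(t,z)\phi(z)\,\dd z$ in probability. The convergence holds in $L^2$, because $|Y^N_t(\phi)|\le\|\phi\|_\infty m_t$ and $m_t\to1$ in $L^2$.

\smallskip\noindent
\emph{Supercritical regime.}
Let $\lambda>7/8$. For $0\le s\le t$, define
\[
q_s(x)\eqdef\vartheta(s,x)\,\pp_{sN}(x),\qquad \phi_s(x)\eqdef\sum_{y\in\Z}q_{t-s}(y-x)\,\phi(z_t(y)).
\]
Here $q_s$ is the law of the difference of two independent Poisson variables with means $sNe^{\pm\beta}/2$. The weight $w(s,x)\eqdef\vartheta(s,x)\phi_s(x)$ solves $(\partial_s+\frac N2\Delta)w=0$. By \eqref{eq:dynkin} and \eqref{eq:jump-linear}, $\sum_xw(s,x)\eta_{sN}(x)$ is a martingale with terminal value $Y^N_t(\phi)$. Jensen's inequality gives
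\begin{equation}\label{eq:lower}
\Var(Y^N_t(\phi))=\frac N4\int_0^t\sum_x(\nabla w(s,x))^2\,\E[(\nabla\eta_{sN}(x))^2]\,\dd s\ge\frac N4\int_0^t\sum_xJ_s(x)^2\,\dd s,
\end{equation}
where
\[
J_s(x)\eqdef\nabla w(s,x)\,\nabla\pp_{sN}(x)=\big(e^\beta\phi_s(x+1)-\phi_s(x)\big)\big(e^{-\beta}q_s(x+1)-q_s(x)\big).
\]

Fix $s\in(0,t)$ and $z\in\R$, and let $x=x_N$ satisfy $z_s(x)\to z$. By Fourier inversion,
\[
\eps^{-1}q_s(x)=\frac1{2\pi}\int_{-\pi/\eps}^{\pi/\eps}e^{s\psi(ip)-ipz_s(x)}\,\dd p,\qquad |e^{s\psi(ip)}|\le e^{-2sp^2/\pi^2}\quad\text{for }|p|\le\pi/\eps .
\]
Thus $\eps^{-1}q_s(x)\to\g(s,z)$ and $\nabla q_s(x)=O(\eps^2)$. By the central limit theorem, $\phi_s(x)\to(\g(t-s,\cdot)*\phi)(z)>0$. A Poisson law with mean of order $N$ is unimodal with maximum $O(\eps)$, and convolution with a probability does not increase the $\ell^1$ norm. So $|\nabla\phi_s(x)|\le\|\phi\|_\infty\|\nabla q_{t-s}\|_{\ell^1}=O(\eps)$. Since $\eps=o(\beta)$, we obtain
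\[
\frac{J_s(x)}{\eps\beta^2}\xrightarrow[N\to\infty]{}-\g(s,z)\,(\g(t-s,\cdot)*\phi)(z).
\]
Fatou's lemma in \eqref{eq:lower} now yields
\[
\liminf_{N\to\infty}\frac\eps{\beta^4}\Var(Y^N_t(\phi))\ge\frac14\int_0^t\!\!\int_\R\g(s,z)^2\,(\g(t-s,\cdot)*\phi)(z)^2\,\dd z\,\dd s>0 .
\]
As $\beta^4/\eps\to\infty$, the variance diverges.
\end{proof}

\end{document}
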